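# AN ELEMENTARY CONSTRUCTION OF MOLEV'S BASIS FOR SYMPLECTIC LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract**

By a theorem of Molev, every finite-dimensional irreducible $\mathfrak{sp}(2n)$-module has a weight basis in which generators of the Lie algebra act by explicit rational formulas. We give a short, self-contained proof that uses no Yangians, no extremal projector and no Mickelsson raising operators. The formulas for the lowering generators follow by interpolation from the properties of one even polynomial with coefficients in the enveloping algebra. The formulas for the raising generators are then forced by the fact that two members of an $\mathfrak{sl}(2)$-triple determine the third.

**Mathematics Subject Classification.** 17B10, 17B35

## 0. Introduction

Gelfand and Tsetlin [GT1], [GT2] wrote down the matrices of generators in all finite-dimensional irreducible representations of the general linear and orthogonal Lie algebras. The symplectic case is harder because the restriction from $\mathfrak{sp}(2n)$ to $\mathfrak{sp}(2n-2)$ has multiplicities. Zhelobenko [Z1] computed them, and Mickelsson [Mi] found lowering operators for this restriction.

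A basis with explicit matrix elements was obtained by Molev [Mo1]. His proof lets the twisted Yangian $\mathrm Y^-(2)$ act on each multiplicity space and computes this action in the Mickelsson algebra by means of the Sklyanin determinant. It then identifies the multiplicity space with a tensor product of evaluation modules over $\mathrm Y(2)$, and imports a basis from the representation theory of that Yangian. The accounts in [Mo2] and [Mo3, Chapter 9] follow this route, and the modified basis of Molev and Yakimova [MY] relies on [Mo3]. Artamonov [A] compared Molev's basis vectors with those of Zhelobenko. We know of no earlier derivation of the matrix elements that avoids Yangians.

In this paper we prove Molev's theorem in full (Theorem 1.1) by working directly in the enveloping algebra. The Yangian was needed for three purposes, and we replace it in each.

1. *Relations between lowering operators.* The operators are sums over decreasing chains of indices. Their relations follow from a comparison of leading terms in a generic Verma module and from one commutator.
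2. *The basis property.* These relations give the action of $F_{k,-k}$ and $F_{k-1,-k}$ before the vectors are known to be independent. It follows that the vectors span the module, and we then count them.
3. *The action of $F_{-k,k}$.* We do not compute it. The operator given by the asserted formula completes $F_{k,-k}$ and $F_{kk}$ to an $\mathfrak{sl}(2)$-triple, and such a completion is unique.

Besides the basic theory of highest weight modules, we use only the Poincaré–Birkhoff–Witt (PBW) theorem, Weyl's dimension formula and the irreducibility of generic Verma modules. No result of [Mo1] is assumed, and neither is the branching rule.

Several ingredients are due to others. The basis vectors, their normalization, the chain sums and the use of Lagrange interpolation are taken from [Mo1]. The relations of Proposition 2.3 are known from [Z2] and [Mo1], where they are obtained by other means. Chain sums also occur in the theory of Shapovalov elements; see Musson [Mu] and Mudrov–Stukopin [MS]. Lemma 2.1 uses the characteristic identity method of Bracken–Green [BG] and Gould [G]. Lemma 2.2 rests on a standard property of singular vectors in tensor products; cf. Etingof–Varchenko [EV]. Relations (3.1) are of generalized Weyl algebra type; compare the result of Hartwig–Williams [HW] on a reduction algebra of $\mathfrak{sp}(4)$. The uniqueness property of $\mathfrak{sl}(2)$-triples is classical; see Kostant [K].

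Section 1 states the theorem. Section 2 establishes the relations between lowering operators, and Section 3 applies them to products of these operators. The basis is obtained in Section 4, and the proof is finished in Section 5.

## 1. Main Theorem

Matrix indices run over $\pm1,\dots,\pm n$; the value $0$ never occurs. The Lie algebra $\mathfrak g_n=\mathfrak{sp}(2n)$ is spanned by the matrices
$$F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i},\qquad \theta_{ij}=\operatorname{sgn}i\cdot\operatorname{sgn}j .$$
We have
$$F_{-j,-i}=-\theta_{ij}F_{ij},\tag{1.1}$$
and, for any matrix $x=(x_{ab})\in\mathfrak g_n$,
$$[x,F_{ab}]=\sum_d\,(x_{da}F_{db}-F_{ad}\,x_{bd}).\tag{1.2}$$
The $F_{ij}$ with $|i|,|j|\le k$ span a subalgebra $\mathfrak g_k$. Let $\mathfrak h_k$ and $\mathfrak n_k$ be its subalgebras spanned by the $F_{ij}$ with $i=j$ and with $i>j$, respectively.

A *highest vector* of weight $\lambda=(\lambda_1,\dots,\lambda_n)$ is a vector $\xi$ with $F_{ii}\xi=\lambda_i\xi$ for $i>0$ and $F_{ij}\xi=0$ for $i<j$. The weight is *dominant* if its entries are integers and $0\ge\lambda_1\ge\dots\ge\lambda_n$. Fix such a weight, and let $V(\lambda)$ be the finite-dimensional irreducible module with highest vector $\xi$.

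Consider arrays $\Lambda$ made of integer rows
$$\Lambda_k=(\lambda_{k1},\dots,\lambda_{kk}),\qquad \Lambda'_k=(\lambda'_{k1},\dots,\lambda'_{kk}),\qquad k=1,\dots,n,$$
with $\Lambda_n=\lambda$. The row $\Lambda_0$ is empty. We call $\Lambda$ a *pattern* if, for every $k$, the rows $\alpha=\Lambda_k$, $\nu=\Lambda'_k$, $\mu=\Lambda_{k-1}$ satisfy
$$\nu_i\ge\alpha_i\quad(1\le i\le k),\qquad \nu_i\ge\mu_i\quad(1\le i<k),\tag{1.3}$$
$$\nu_1\le0,\qquad \nu_i\le\min\{\alpha_{i-1},\mu_{i-1}\}\quad(2\le i\le k).\tag{1.4}$$
Put $l_{ki}=\lambda_{ki}-i$ and $l'_{ki}=\lambda'_{ki}-i$. Adding $\delta_{ki}$ or $\delta'_{ki}$ to an array increases the entry $\lambda_{ki}$ or $\lambda'_{ki}$ by one.

**Theorem 1.1** (Molev [Mo1]). *The module $V(\lambda)$ has a basis $\{\zeta_\Lambda\}$, indexed by the patterns, in which*
$$
\begin{aligned}
F_{kk}\,\zeta_\Lambda&=\Big(2\sum_{i=1}^k\lambda'_{ki}-\sum_{i=1}^k\lambda_{ki}-\sum_{i=1}^{k-1}\lambda_{k-1,i}\Big)\zeta_\Lambda,\\
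F_{k,-k}\,\zeta_\Lambda&=\sum_{i=1}^kA_{ki}\,\zeta_{\Lambda+\delta'_{ki}},\qquad\quad
F_{-k,k}\,\zeta_\Lambda=\sum_{i=1}^kB_{ki}\,\zeta_{\Lambda-\delta'_{ki}},\\
F_{k-1,-k}\,\zeta_\Lambda&=\sum_{j=1}^{k-1}C_{kj}\,\zeta_{\Lambda-\delta_{k-1,j}}
+\sum_{i=1}^k\sum_{j,m=1}^{k-1}D_{kijm}\,\zeta_{\Lambda+\delta'_{ki}+\delta_{k-1,j}+\delta'_{k-1,m}} .
\end{aligned}
$$
*A vector indexed by an array that is not a pattern is read as zero, and the coefficients are*
$$
\begin{aligned}
A_{ki}&=\prod_{a=1,\,a\ne i}^k\frac1{l'_{ka}-l'_{ki}},\\
B_{ki}&=4A_{ki}\,l'_{ki}\prod_{a=1}^k(l_{ka}-l'_{ki})\prod_{a=1}^{k-1}(l_{k-1,a}-l'_{ki}),\\
C_{kj}&=\frac1{2\,l_{k-1,j}}\prod_{a=1,\,a\ne j}^{k-1}\frac1{l_{k-1,j}^2-l_{k-1,a}^2},\\
D_{kijm}&=A_{ki}A_{k-1,m}C_{kj}\prod_{a=1,\,a\ne i}^k(l_{k-1,j}-l'_{ka})(l_{k-1,j}+l'_{ka}+1)\\
&\qquad\times\prod_{a=1,\,a\ne m}^{k-1}(l_{k-1,j}-l'_{k-1,a})(l_{k-1,j}+l'_{k-1,a}+1).
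\end{aligned}
$$

## 2. Lowering operators

Let $n\ge2$ and $I=\{\pm1,\dots,\pm(n-1)\}$. In this section weights refer to $\mathfrak h_{n-1}$ unless stated otherwise. We write $\delta_a$ for the unit vectors and put $\delta_{-a}=-\delta_a$ and $\mu_{-a}=-\mu_a$. A vector of a $\mathfrak g_n$-module, possibly zero, is *singular* if it is killed by all $F_{ij}$ with $i,j\in I$ and $i<j$. For $a\in I$ set
$$g_a=F_{aa}-a+\tfrac12,\qquad\text{so that}\qquad g_{-a}=1-g_a .$$
The value of $g_a$ on vectors of weight $\mu$ is denoted by $g_a(\mu)$.

A *chain* $\sigma:a\to b$ is a sequence of indices $a=i_0>i_1>\dots>i_s=b$. Put
$$F_\sigma=F_{i_0i_1}F_{i_1i_2}\cdots F_{i_{s-1}i_s},\qquad
\pi_\sigma(u)=\prod_{a>j>b,\ j\notin\sigma}(u-g_j),\qquad
P_{ab}(u)=\sum_{\sigma:a\to b}F_\sigma\,\pi_\sigma(u).$$
For $i\in I$ define
$$Z(u)=P_{n,-n}(u),\qquad
R_i=\sum_{\sigma:i\to-n}F_\sigma\,\pi_\sigma(g_i),\qquad
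L_i=\sum_{\sigma:n\to i}\pi_\sigma(g_i)\,F_\sigma .\tag{2.1}$$
The elements $R_i$ and $L_i$ have weights $\delta_i$ and $-\delta_i$, and $L_{n-1}=F_{n,n-1}$. The polynomial $Z(u)$ has degree $2n-2$ and leading coefficient $F_{n,-n}$. Its coefficients commute with all $g_a$. Since $\pi_\sigma(g_i)=0$ whenever $\sigma$ jumps over $i$, we have
$$Z(g_i)=L_iR_i,\qquad i\in I.\tag{2.2}$$

**Lemma 2.1.** *Let $v$ be a singular vector of weight $\mu$ in any $\mathfrak g_n$-module, and suppose that the numbers $g_a(\mu)$, $a\in I$, are distinct. Then the vectors $Z(u)v$ and $R_iv$ are singular.*

*Proof.* In this proof $g_a$ means $g_a(\mu)$, and sums run over $I$. Let $H$ be the space of tuples $y=(y_a)_{a\in I}$ of vectors such that $y_a$ has weight $\mu+\delta_a$ and
$$x\,y_a=\sum_d x_{da}\,y_d\qquad\text{for all strictly upper triangular }x\in\mathfrak g_{n-1}.\tag{2.3}$$
By (1.2), the tuple $y^0=(F_{a,-n}v)_{a\in I}$ lies in $H$. Also by (1.2), for $y\in H$ and $a\in I\cup\{n\}$,
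$$x\sum_bF_{ab}y_b=\sum_dx_{da}\sum_bF_{db}y_b .$$
Hence $\sum_bF_{nb}y_b$ is singular, and the formula $(Ty)_a=\sum_bF_{ab}y_b-(n-\frac12)y_a$ defines an operator $T$ on $H$.

For $b>a$, condition (2.3) gives $F_{ab}y_b=y_a$ if $b\ne-a$, and $F_{ab}y_b=2y_a$ if $b=-a$. These terms add up to $(n-1-a)y_a$. Since $F_{aa}y_a=(\mu_a+1)y_a$, we get
$$(Ty)_a=g_a\,y_a+\sum_{b<a}F_{ab}y_b .$$
So $T$ is triangular and $\prod_a(T-g_a)=0$. Therefore $y(u)=(u-T)^{-1}y^0$ is a rational function with values in $H$. Solving the triangular system gives
$$y_a(u)=\frac{P_{a,-n}(u)\,v}{\prod_{b\in I,\ b\le a}(u-g_b)} .$$
It follows that
$$Z(u)v=\prod_{b\in I}(u-g_b)\cdot\Big(F_{n,-n}v+\sum_aF_{na}\,y_a(u)\Big),$$
and this vector is singular.

The residue of $y(u)$ at $u=g_i$ lies in $H$, and its components with $a<i$ vanish. By (2.3), its $i$th component is singular. That component is $R_iv$ times a nonzero number. $\square$

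Let $M$ be a Verma module over $\mathfrak g_n$ whose highest weight is *generic*, meaning that its entries together with $1$ are linearly independent over $\mathbb Q$. Then all weights of $M$ are generic. Recall that a Verma module with generic highest weight is irreducible [H, Theorem 4.8]. The *symbol* of a nonzero element of $\mathrm U(\mathfrak n_n)$ is its top degree part in the symmetric algebra $\mathrm S(\mathfrak n_n)$.

**Lemma 2.2.** *Let $w\in M$ be a nonzero singular $\mathfrak h_n$-weight vector. Let $Y,Y'\in\mathrm U(\mathfrak n_n)$ both have the $\mathfrak h_n$-weight of $F_{ni}$, or both have that of $F_{ni}F_{nj}$, where $i,j\in I$ and $i+j\ne0$. If $Yw$ and $Y'w$ are singular and $Y,Y'$ have the same symbol, then $Y=Y'$.*

*Proof.* Let $\mathfrak r$ be the span of the $F_{na}$ with $-n\le a<n$. It is normalized by $\mathfrak g_{n-1}$, and $\mathfrak n_n=\mathfrak r\oplus\mathfrak n_{n-1}$. The module $M$ is free of rank one over the domain $\mathrm U(\mathfrak n_n)$. So, by the PBW theorem, multiplication gives an isomorphism of $\mathfrak g_{n-1}$-modules
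$$\mathrm U(\mathfrak r)\otimes M'\simeq\mathrm U(\mathfrak n_n)\,w,\qquad M'=\mathrm U(\mathfrak n_{n-1})\,w .$$
Here $M'$ is a generic Verma module, so its singular vectors are the multiples of $w$.

Decompose a nonzero singular vector of $\mathrm U(\mathfrak r)\otimes M'$ according to the weight of the second factor. A nonzero component of maximal weight is singular in the second factor, so it lies in $\mathrm U(\mathfrak r)\otimes w$. Thus a singular vector is determined by its component in $\mathrm U(\mathfrak r)\otimes w$.

The $\mathfrak h_n$-weight spaces of $\mathrm U(\mathfrak r)$ containing $F_{ni}$ and $F_{ni}F_{nj}$ are one-dimensional. Hence $Yw$ and $Y'w$ are proportional, and so are $Y$ and $Y'$. The symbols show that the ratio is $1$. $\square$

**Proposition 2.3.** *For $i,j\in I$ the following relations hold in $\mathrm U(\mathfrak g_n)$:*
$$L_i=(-1)^{n-i}R_{-i},\tag{2.4}$$
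$$R_iR_j=R_jR_i\qquad\text{if } i+j\ne0,\tag{2.5}$$
$$Z(u)=Z(-u),\tag{2.6}$$
$$[Z(u),R_i]=0,\qquad [Z(u),Z(u')]=0.\tag{2.7}$$

*Proof.* All these elements lie in $\mathrm U(\mathfrak n_n)\mathrm U(\mathfrak h_{n-1})$. On a weight vector they act as elements of $\mathrm U(\mathfrak n_n)$ that depend polynomially on the weight. Generic weights are Zariski dense. So it is enough to check a relation on the highest vector $v$ of an arbitrary generic $M$, or on the nonzero vector $R_iv$. Let $\mu$ be the weight of $v$.

*Relations (2.4) and (2.5).* On any weight vector, $R_i$ and $L_i$ act as elements whose symbols are the monomials $F_\sigma$ of the longest chains. These symbols do not depend on the weight. The vectors $R_iR_jv$ and $R_jR_iv$ are singular by Lemma 2.1, so Lemma 2.2 gives (2.5).

Next take $w=R_iv$. The vectors $w$, $R_{-i}w$ and $L_iw=Z(g_i)v$ are singular by Lemma 2.1. By (1.1), the symbols of $L_i$ and $R_{-i}$ differ by one minus sign for each factor other than $F_{1,-1}$. There are $n-i$ such factors if $i>0$, and $n-i-2$ if $i<0$. Lemma 2.2 now gives (2.4). Together with (2.2), it yields
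$$R_iL_i=L_{-i}R_{-i}=Z(1-g_i).\tag{2.8}$$

*Relation (2.6).* Put $L=L_{n-1}=F_{n,n-1}$. We first show that $[L,Z(u)]=0$. By (1.2),
$$[L,F_{ab}]=\delta_{a,n-1}F_{nb}+\delta_{b,-n+1}F_{a,-n}\qquad(a\ne-n,\ b\ne n).$$
In each term of $Z(u)$, write the factor $u-g_{n-1}$, if present, immediately to the left of $F_\sigma$, and the factor $u-g_{-n+1}$, if present, immediately to its right. The other factors $u-g_j$ commute with $L$ and can be kept outside. Expand $[L,Z(u)]$ by the Leibniz rule.

To treat the first Kronecker delta, pair the chain $(n,n-1,b,\dots)$ with $(n,b,\dots)$. Their terms begin with $F_{n,n-1}F_{n-1,b}$ and $(u-g_{n-1})F_{nb}$, and otherwise agree. The first delta turns these beginnings into $LF_{nb}$ and $-LF_{nb}$, which cancel.

To treat the second delta, pair $(\dots,a,-n+1,-n)$ with $(\dots,a,-n)$. Their terms end with $F_{a,-n+1}F_{-n+1,-n}$ and $F_{a,-n}(u-g_{-n+1})$. These endings turn into $F_{a,-n}F_{-n+1,-n}$ and its negative. Thus $[L,Z(u)]=0$.

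Now let $g=g_{n-1}$, so that $gL=L(g-1)$. By (2.2) and (2.8),
$$L\,Z(g-1)=Z(g)\,L=L\,R_{n-1}L=L\,Z(1-g).$$
Since $\mathrm U(\mathfrak g_n)$ is a domain, the polynomial $\Delta(u)=Z(u)-Z(-u)$ satisfies $\Delta(g-1)=0$. From $\Delta(g-t)L=L\,\Delta(g-t-1)$ we get $\Delta(g-t)=0$ for all $t=1,2,\dots$. Hence $\Delta=0$.

*Relations (2.7).* The element $F_{n,-n}$ commutes with $\mathfrak n_n$ and $\mathfrak h_{n-1}$. So $[Z(u),R_i]v$ is a polynomial in $u^2$ of degree at most $n-2$. It vanishes at $u=g_j(\mu)$ for $j\ne\pm i$, because $Z(g_j)=\pm R_{-j}R_j$ and $g_j$ both commute with $R_i$. It also vanishes at $u=g_i(\mu)$, because
$$R_i\,Z(g_i)\,v=R_iL_iR_i\,v=Z(1-g_i)\,R_iv=Z(-g_i(\mu))\,R_iv .$$
This provides at least $n-1$ distinct values of $u^2$, so the polynomial is zero.

Finally, interpolate at the $2n-2$ points $g_i(\mu)$. On vectors of weight $\mu$, the operator $Z(u')$ is a linear combination of $F_{n,-n}$ and the $L_iR_i$. All of these commute with $Z(u)$. $\square$

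## 3. Products of lowering operators

Fix $k\le n$, and let $Z(u)$, $R_j$, $L_j$ be the elements (2.1) for the pair $\mathfrak g_{k-1}\subset\mathfrak g_k$. For $k=1$ we only have $Z(u)=F_{1,-1}$. For any integer row $\kappa$ write $\bar\kappa_j=\kappa_j-j+\frac12$.

For $\kappa\in\mathbb Z^k$, let $V_\kappa\subset V(\lambda)$ be the subspace on which $F_{jj}=\kappa_j$ for $1\le j<k$. The last coordinate $\kappa_k$ serves only as a label. We have maps
$$R_j:V_\kappa\to V_{\kappa+\delta_j},\qquad L_j:V_{\kappa+\delta_j}\to V_\kappa$$
for $1\le j<k$. We define such maps also for $j=k$, by setting $R_k=Z(\bar\kappa_k)$ and $L_k=1$.

By Proposition 2.3, maps with different subscripts commute, and all of them commute with $Z(u)$. By (2.2), (2.6) and (2.8), for $j=1,\dots,k$,
$$L_jR_j=Z(\bar\kappa_j)\ \text{ on }V_\kappa,\qquad R_jL_j=Z(\bar\kappa_j)\ \text{ on }V_{\kappa+\delta_j}.\tag{3.1}$$

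For $\alpha,\nu\in\mathbb Z^k$ and $\mu\in\mathbb Z^{k-1}$ satisfying (1.3), consider the operator on $V_\alpha$ given by
$$X(\alpha,\nu,\mu)=\prod_{j=1}^{k-1}L_j^{\nu_j-\mu_j}\cdot\prod_{j=1}^{k}R_j^{\nu_j-\alpha_j}.$$
It moves the weight from $\alpha$ up to $\nu$ and then down to $\mu$. If (1.3) fails, we set $X(\alpha,\nu,\mu)=0$.

**Lemma 3.1.** *Suppose that (1.3) holds and $\nu$ is dominant. Put $X=X(\alpha,\nu,\mu)$ and*
$$c_i(u)=\prod_{a=1,\,a\ne i}^k\frac{u^2-\bar\nu_a^2}{\bar\nu_i^2-\bar\nu_a^2}.$$
*Then, with all sums over $i=1,\dots,k$,*
$$Z(u)X=\sum_ic_i(u)\,X(\alpha,\nu+\delta_i,\mu),\tag{3.2}$$
$$L_jX=X(\alpha,\nu,\mu-\delta_j),\qquad R_jX=\sum_ic_i(\bar\mu_j)\,X(\alpha,\nu+\delta_i,\mu+\delta_j)\qquad(j<k),\tag{3.3}$$
$$XR_j=X(\alpha-\delta_j,\nu,\mu),\qquad XL_j=\sum_ic_i(\bar\alpha_j)\,X(\alpha+\delta_j,\nu+\delta_i,\mu)\qquad(j\le k).\tag{3.4}$$

*Proof.* Move $Z(\bar\nu_i)$ between the two products in $X$. There it acts on $V_\nu$ as $L_iR_i$, so $Z(\bar\nu_i)X=X(\alpha,\nu+\delta_i,\mu)$. Since $Z(u)$ has degree $k-1$ in $u^2$, Lagrange interpolation gives (3.2).

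The first formulas in (3.3) and (3.4) hold by definition.

If $\nu_j>\mu_j$, then
$$R_jX=R_jL_j\,X(\alpha,\nu,\mu+\delta_j)=Z(\bar\mu_j)\,X(\alpha,\nu,\mu+\delta_j),$$
and (3.2) applies. If $\nu_j=\mu_j$, then $X$ contains no factor $L_j$, so $R_jX=X(\alpha,\nu+\delta_j,\mu+\delta_j)$. This agrees with (3.3), since now $c_i(\bar\mu_j)=\delta_{ij}$.

Likewise, if $\nu_j>\alpha_j$, then
$$XL_j=X(\alpha+\delta_j,\nu,\mu)\,R_jL_j=Z(\bar\alpha_j)\,X(\alpha+\delta_j,\nu,\mu),$$
and (3.2) applies. If $\nu_j=\alpha_j$, then $XL_j=X(\alpha+\delta_j,\nu+\delta_j,\mu)$ and $c_i(\bar\alpha_j)=\delta_{ij}$. $\square$

**Lemma 3.2.** *Let $\eta\in V(\lambda)$ be a $\mathfrak g_k$-highest vector of weight $\alpha$. Then $X(\alpha,\nu,\mu)\eta$ is zero or a $\mathfrak g_{k-1}$-highest vector of weight $\mu$. It is zero unless (1.3) and (1.4) hold.*

*Proof.* We may assume (1.3). For $k=1$ the vector is $F_{1,-1}^{\,\nu_1-\alpha_1}\eta$, which vanishes for $\nu_1>0$. Let $k\ge2$.

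A nonzero $\mathfrak g_{k-1}$-highest vector in $V(\lambda)$ has a dominant weight, and at such a weight the $g_a$ are distinct. By Lemma 2.1 and (2.4), each $R_j$ and $L_j$ therefore sends it to another such vector or to zero. This proves the first claim. It also shows that the product vanishes as soon as a nondominant weight is reached.

Let $i<k$, and apply $R_i^{\nu_i-\alpha_i}$ first. The $i$th coordinate of the weight becomes $\nu_i$. The result is zero if $i=1$ and $\nu_1>0$, or if $i>1$ and $\nu_i>\alpha_{i-1}$. For $i>1$, apply next the factors with subscript $i-1$. The $(i-1)$th coordinate becomes $\mu_{i-1}$, so the result is zero if $\nu_i>\mu_{i-1}$.

It remains to consider the case $\nu_k>t$, where $t=\min\{\alpha_{k-1},\mu_{k-1}\}$. Write $R=R_{k-1}$ and $L=L_{k-1}=F_{k,k-1}$. Since $L$ is a simple negative root vector,
$$L^{\alpha_{k-1}-\alpha_k+1}\eta=0.\tag{3.5}$$
If $t<\alpha_{k-1}$, then by (3.1) the product $L^{\nu_{k-1}-\mu_{k-1}}R^{\nu_{k-1}-\alpha_{k-1}}$ equals $L^{\alpha_{k-1}-t}$ times some values of $Z(u)$. So, whether or not $t<\alpha_{k-1}$, it suffices to show that $R_k^{\nu_k-\alpha_k}$ kills $\eta'=L^{\alpha_{k-1}-t}\eta$.

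If $t<\alpha_k$, then $\eta'=0$ by (3.5). Otherwise $R_k^{\nu_k-\alpha_k}$ contains the factors $Z(s-k+\frac12)$ for $s=\alpha_k,\dots,t$. By (3.1), their product acts on $\eta'$ as $R^pL^p$ with $p=t-\alpha_k+1$. But $L^p\eta'=0$ by (3.5). $\square$

Let $Z'(u)$, $R'_j$, $L'_j$ denote the corresponding operators with $k-1$ in place of $k$.

**Lemma 3.3.** *Let $k\ge2$, and let $v\in V(\lambda)$ have dominant $\mathfrak h_{k-1}$-weight $\mu=\Lambda_{k-1}$. Then*
$$F_{k-1,-k}\,v=\sum_{j=1}^{k-1}C_{kj}\,\big(R'_jL_j+L'_jR_j\big)\,v,$$
*where $R'_j$ is taken on $V_{\mu-\delta_j}$ and $L'_j$ on $V_{\mu+\delta_j}$.*

*Proof.* Write $g_a$ for $g_a(\mu)$. The polynomial $P_{k-1,-k}(u)v$ has degree at most $2k-3$, and its coefficient of $u^{2k-3}$ is $F_{k-1,-k}v$. Interpolation at the $2k-2$ points $g_i$ gives
$$F_{k-1,-k}\,v=\sum_{0<|i|<k}\frac{P_{k-1,-k}(g_i)\,v}{\prod_{a\ne i}(g_i-g_a)} .$$
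For $j>0$ we have $g_{\pm j}=\frac12\pm l_{k-1,j}$. So the denominator equals $\pm C_{kj}^{-1}$ for $i=\pm j$.

Only chains through $i$ contribute to the numerator. Cut them at $i$, as in (2.2). For $i>-k+1$ this gives $L'_iR_iv$. Indeed, the Cartan elements in $L'_i$ belong to $\mathfrak h_{k-2}$, and they take the same values on $v$ and on $L'_iR_iv$. If $i=-j$ with $0<j<k-1$, then $L'_{-j}R_{-j}=-R'_jL_j$ by (2.4). For $i=-k+1$ the numerator is
$$Z'(1-\bar\mu_{k-1})\,R_{-k+1}v=-Z'(\bar\mu_{k-1}-1)\,L_{k-1}v=-R'_{k-1}L_{k-1}v .$$
Adding the terms proves the lemma. $\square$

## 4. The basis in $V(\lambda)$

For any integer array $\Lambda$ with top row $\lambda$, put
$$\xi_\Lambda=X_1X_2\cdots X_n\,\xi,\qquad X_k=X(\Lambda_k,\Lambda'_k,\Lambda_{k-1}).$$
By Lemma 3.2, applied for $k=n,n-1,\dots,1$, we have $\xi_\Lambda=0$ unless $\Lambda$ is a pattern. For a pattern, set
$$\zeta_\Lambda=N_\Lambda\,\xi_\Lambda,\qquad N_\Lambda=\prod_{k=2}^n\ \prod_{1\le i<j\le k}(-l'_{ki}-l'_{kj}-1)!\,.$$

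**Proposition 4.1.** *The vectors $\zeta_\Lambda$ satisfy the formulas of Theorem 1.1 for $F_{kk}$, $F_{k,-k}$ and $F_{k-1,-k}$.*

*Proof.* Write $\alpha,\nu,\mu$ for $\Lambda_k,\Lambda'_k,\Lambda_{k-1}$. The elements $F_{kk}$ and $F_{k,-k}$ commute with $\mathfrak g_{k-1}$, and hence with $X_1\cdots X_{k-1}$.

The eigenvalue of $F_{kk}$ on $X_{k+1}\cdots X_n\xi$ is $\alpha_k$. Each $R_j$ or $L_j$ with $j<k$ increases it by $1$, and $R_k$ increases it by $2$. This gives the formula for $F_{kk}$.

Taking the coefficient of $u^{2k-2}$ in (3.2), we get
$$F_{k,-k}\,\xi_\Lambda=\sum_{i=1}^k\ \prod_{a\ne i}\frac1{\bar\nu_i^2-\bar\nu_a^2}\ \xi_{\Lambda+\delta'_{ki}}.\tag{4.1}$$

The element $F_{k-1,-k}$ commutes with $\mathfrak n_{k-1}$ and $\mathfrak h_{k-2}$, so it also commutes with $X_1\cdots X_{k-1}$. Move it past these factors and apply Lemma 3.3. Absorb $L_j$ and $R_j$ into $X_k$ by (3.3), and absorb $R'_j$ and $L'_j$ into $X_{k-1}$ by (3.4). The result is
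$$F_{k-1,-k}\,\xi_\Lambda=\sum_{j=1}^{k-1}C_{kj}\Big(\xi_{\Lambda-\delta_{k-1,j}}+\sum_{i=1}^k\sum_{m=1}^{k-1}c_i(\bar\mu_j)\,c'_m(\bar\mu_j)\,\xi_{\Lambda+\delta'_{ki}+\delta_{k-1,j}+\delta'_{k-1,m}}\Big),\tag{4.2}$$
where $c'_m(u)$ is formed from the row $\Lambda'_{k-1}$.

Increasing $\lambda'_{ki}$ by one divides $N_\Lambda$ by $\prod_{a\ne i}(-\bar\nu_i-\bar\nu_a)$. So passing to the vectors $\zeta_\Lambda$ replaces each product $\prod_{a\ne i}(\bar\nu_i^2-\bar\nu_a^2)^{-1}$ by $A_{ki}$, and similarly for the row $\Lambda'_{k-1}$. Moreover,
$$\bar\mu_j^2-\bar\nu_a^2=(l_{k-1,j}-l'_{ka})(l_{k-1,j}+l'_{ka}+1).$$
Thus (4.1) and (4.2) become the required formulas. $\square$

**Proposition 4.2.** *The vectors $\zeta_\Lambda$, with $\Lambda$ running over the patterns, form a basis of $V(\lambda)$.*

*Proof.* We show by induction on $n$ that their span $W$ is all of $V(\lambda)$. This is clear for $n=1$.

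For $n\ge2$, fix the rows $\Lambda'_n$ and $\Lambda_{n-1}$. By Lemma 3.2 and the induction hypothesis, the corresponding vectors $\zeta_\Lambda$ span $\mathrm U(\mathfrak g_{n-1})X_n\xi$. So $W$ is stable under $\mathfrak g_{n-1}$. It is stable under $F_{n-1,-n}$ by Proposition 4.1, and these elements generate a Lie algebra containing $\mathfrak n_n$. Also $\xi\in W$, as we see by taking $\lambda_{ki}=\lambda'_{ki}=\lambda_i$ for all $k,i$. Hence $W=V(\lambda)$.

It remains to check the classical fact [Z1] that the number of patterns is $\dim V(\lambda)$. Put $x_i=i-\lambda_i$ and $x_0=0$, and let
$$p_j(x)=\binom{x+j-1}{2j-1},\qquad q_j(x)=\binom{x+j-2}{2j-2}.$$
The polynomial $p_j$ is odd, with leading term $x^{2j-1}/(2j-1)!$. So Weyl's formula reads
$$\dim V(\lambda)=\frac{\prod_ix_i\prod_{i<j}(x_j^2-x_i^2)}{\prod_j(2j-1)!}=\det[p_j(x_i)]_{i,j=1}^n .$$
We have $p_j(0)=0$, $q_1=1$, and
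$$p_j(x)-p_j(x-1)=q_j(x),\qquad q_{j+1}(x+1)-q_{j+1}(x)=p_j(x).$$
Subtracting from each row the preceding one, first in one determinant and then in the other, we obtain
$$\det[p_j(x_i)]_1^n=\sum_{x_{i-1}<y_i\le x_i}\det[q_j(y_i)]_1^n,\qquad
\det[q_j(y_i)]_1^n=\sum_{y_i\le w_i<y_{i+1}}\det[p_j(w_i)]_1^{n-1}.$$
With $y_i=i-\nu_i$ and $w_i=i-\mu_i$, the summation conditions are exactly (1.3) and (1.4) for $\alpha=\lambda$. Induction on $n$ completes the count. $\square$

## 5. The action of $F_{-k,k}$

Fix $k$, and define an operator $\Phi$ on $V(\lambda)$ by
$$\Phi\,\zeta_\Lambda=\sum_{i=1}^kB_{ki}\,\zeta_{\Lambda-\delta'_{ki}} .$$
We have to prove that $\Phi=F_{-k,k}$.

**Proposition 5.1.** *We have $[F_{kk},\Phi]=-2\Phi$ and $[F_{k,-k},\Phi]=4F_{kk}$.*

*Proof.* The first relation follows from the formula for $F_{kk}$.

For the second, fix all rows except $\Lambda'_k$, and use the coordinates $x_i=l'_{ki}$. By (1.3) and (1.4), the patterns form a box $s_i\le x_i\le t_i$, where
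$$t_1=-1,\qquad s_k=l_{kk},\qquad s_i=\max\{l_{ki},l_{k-1,i}\},\qquad t_{i+1}=\min\{l_{ki},l_{k-1,i}\}-1\quad(i<k).$$
The intervals $[s_i,t_i]$ are disjoint, and
$$B_{ki}=A_{ki}\,Q(x_i),\qquad Q(u)=-4\prod_{a=1}^k(u-s_a)(u-t_a-1).$$

Let $i\ne j$. If $x$ and $x-\delta_i+\delta_j$ lie in the box, then so do $x-\delta_i$ and $x+\delta_j$. The corresponding matrix elements of $F_{k,-k}\Phi$ and $\Phi F_{k,-k}$ are both equal to
$$\frac{Q(x_i)}{(x_j-x_i)(x_i-x_j-1)}\prod_{a\ne i,j}\frac1{(x_a-x_i)(x_a-x_j)} .$$
So the commutator is diagonal. Its entry at $x$ is
$$\sum_{i:\ x_i>s_i}\frac{Q(x_i)}{\prod_{a\ne i}(x_i-x_a)(x_i-x_a-1)}-\sum_{i:\ x_i<t_i}\frac{Q(x_i+1)}{\prod_{a\ne i}(x_i-x_a)(x_i-x_a+1)} .\tag{5.1}$$

Consider the rational function
$$G(u)=4\prod_{a=1}^k\frac{(u-s_a)(u-t_a-1)}{(u-x_a)(u-x_a-1)} .$$
Its $a$th factor has a pole at $x_a$ only if $x_a>s_a$, and at $x_a+1$ only if $x_a<t_a$. These points lie in $[s_a,t_a]$, so all poles of $G$ are simple, and (5.1) is the sum of its residues. That sum is the coefficient of $u^{-1}$ in the expansion of $G$ at infinity, namely
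$$4\sum_{a=1}^k(2x_a-s_a-t_a)=4\Big(2\sum_{a=1}^k\lambda'_{ka}-\sum_{a=1}^k\lambda_{ka}-\sum_{a=1}^{k-1}\lambda_{k-1,a}\Big).$$
This is the eigenvalue of $4F_{kk}$ on $\zeta_\Lambda$. $\square$

The elements $e=\frac12F_{k,-k}$, $h=F_{kk}$, $f=\frac12F_{-k,k}$ form an $\mathfrak{sl}(2)$-triple. It acts by commutators on the finite-dimensional space $\operatorname{End}V(\lambda)$. By Proposition 5.1, the element $\Phi-F_{-k,k}$ is killed by $e$ and has $h$-weight $-2$. In a finite-dimensional $\mathfrak{sl}(2)$-module, a nonzero weight vector killed by $e$ has nonnegative weight. Therefore $\Phi=F_{-k,k}$. Together with Propositions 4.1 and 4.2, this proves Theorem 1.1. $\square$

*Remark 5.2.* The argument also yields the branching rule of [Z1]: the vectors $X(\lambda,\nu,\mu)\xi$, with $\nu$ subject to (1.3) and (1.4), form a basis of the space of $\mathfrak g_{n-1}$-highest vectors of weight $\mu$. It does not yield the Yangian module structure on this space, which is a separate result of [Mo1] and is not part of Theorem 1.1.
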